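\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{constr}[equation]{Construction}

\begin{document}

\title{Uniform subdomains, regular Frostman measures and exact traces on the visible boundary of domains in metric measure spaces}
\author{Claude}
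\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Om$ be a domain whose complement is thick in codimension $t$, in a complete doubling metric measure space supporting a $p$-Poincar\'e inequality. For every $s\ge\max\{t,p\}$ with $s>1$, we show that each point of $\Om$ is the center of a uniform subdomain that touches $\partial\Om$ in a set of large $s$-codimensional content. The contact set supports a doubling Frostman measure with matching upper and lower bounds. The range of $s$ is optimal, even for visibility by John curves. With no further assumption on $\Om$, the trace space of $N^{1,q}(\Om)$ on the contact set is exactly the Besov class $B^{1-s/q}_{q,q}$, for all $q>s$. In $\R^n$ the subdomain can be taken chord-arc, which gives the endpoint case of a theorem of Azzam.
\end{abstract}

\section{Introduction}\label{Sec:1}

Several questions of potential theory on a domain $\Om$ depend on the part of $\partial\Om$ that can be approached non-tangentially from the inside. This part, the \emph{visible boundary}, consists of the end points of John curves issuing from a given interior point. Lower bounds for its Hausdorff content imply weighted pointwise Hardy inequalities~\cite{KL}, and measures on it are natural carriers for traces of Sobolev functions~\cite{EGKS1,Mal}.

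Koskela, Nandi and Nicolau~\cite{KNN} proved that bounded simply connected planar domains have large visible boundary in every dimension below $1$. Azzam~\cite{Az} treated domains in $\R^n$ whose complement is thick in a dimension $\alpha\le n-1$. He found chord-arc subdomains touching $\partial\Om$ in a set of large content in any prescribed dimension below $\alpha$, and left open whether $\alpha$ itself can be reached when $\alpha<n-1$. Gibara and Korte~\cite{GK} carried the estimate for John curves to Ahlfors regular metric spaces.

The closest results are in two papers of Eriksson-Bique, Gibara, Korte and Shanmugalingam. In~\cite{EGKS2} they removed the loss of dimension from the content estimate for John curves, in $\R^n$ and for doubling gauges in metric spaces. In~\cite{EGKS1} they showed, under a $p$-Poincar\'e inequality with $p>1$, that thickness of $\partial\Om$ in a codimension $t<p$ yields a measure on the visible boundary with an upper bound of codimension $p$. If $\Om$ itself is doubling and supports a Poincar\'e inequality, they also obtained a trace operator into a Besov class of that measure.

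In this paper we strengthen both main theorems of~\cite{EGKS1}, at the sharp codimension. John curves are replaced by a uniform subdomain, the measure is doubling and satisfies two-sided bounds, and the trace operator is onto and needs no additional assumption on $\Om$. We also determine exactly for which exponents such a theorem holds.

\subsection{Size and shape of the visible boundary}

We write $d_\Om(x):=\dist(x,X\setminus\Om)$, and $V_{z_0}(c)$ for the set of points of $\partial\Om$ that are joined to $z_0\in\Om$ by a $c$-John curve. The $t$-codimensional Hausdorff content at scale $\rho$ is $\Hc^{-t}_\rho$; see Section~\ref{Sec:2} for the definitions. Given $s$ and $r$, we set
\[
h(x,\rho):=\frac{\mu(B(x,\rho))}{\rho^s},\qquad h_*(x,\rho):=\inf_{\rho\le R\le r}h(x,R).
\]

\begin{theorem}\label{thm:main}
Let $(X,d,\mu)$ be a complete doubling geodesic metric measure space supporting a $p$-Poincar\'e inequality, $1\le p<\infty$. Let $t\ge0$, and let $s\ge\max\{t,p\}$ with $s>1$. Let $\Om\subsetneq X$ be a domain, $z_0\in\Om$ and $r=d_\Om(z_0)$. Suppose that, for some $c_0>0$,
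\begin{equation}\label{eq:thick}
\Hc^{-t}_\rho(B(w,\rho)\setminus\Om)\ge c_0\,\frac{\mu(B(w,\rho))}{\rho^t}
\qquad\text{for }w\in\partial\Om\cap B(z_0,2r),\ 0<\rho<r.
\end{equation}
Then there are a domain $U$ with $B(z_0,r/2)\subset U\subset\Om\cap B(z_0,2r)$ and a doubling measure $\nu$ on $P:=\partial U\cap\partial\Om$ with the following properties.
\begin{enumerate}
\item[(i)] $U$ is $c$-uniform, and it is $c$-John with center $z_0$. In particular $P\subset V_{z_0}(c)$.
\item[(ii)] $c_1\,h_*(\xi,\rho)\le\nu(B(\xi,\rho))\le C\,h_*(\xi,\rho)$ for all $\xi\in P$ and $0<\rho\le r$.
\item[(iii)] $\nu(B(\xi,d(\xi,\zeta)))\ge c_1\,h(\xi,d(\xi,\zeta))$ for all distinct $\xi,\zeta\in P$.
\item[(iv)] Both $\nu(P)$ and $\Hc^{-s}_r(P)$ are at least $C^{-1}c_0\,\mu(B(z_0,r))/r^s$.
\end{enumerate}
Here $C$ depends only on $p$, $s$ and the doubling and Poincar\'e constants, while $c\ge1$ and $c_1>0$ depend in addition on $c_0$. If $s>p$, then $c\le C\,c_0^{-1/(s-p)}$.
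\end{theorem}

Any measure that is bounded by $h$ on balls of radius at most $r$ is also bounded by $h_*$. So (ii) says that, up to a constant, $\nu$ is as large on every ball centered on $P$ as a Frostman measure can be. If $\mu(B(x,\rho))\lesssim(\rho/R)^s\mu(B(x,R))$ for $\rho\le R\le r$, for instance if $\mu$ is Ahlfors $Q$-regular and $s\le Q$, then $h_*\approx h$. In that case $P$ is Ahlfors regular of codimension exactly $s$.

Taking $s=p>t$ and normalizing $\nu$ gives \cite[Theorem~1.1]{EGKS1}, because uniformity implies $\mu(B\cap\Om)\approx\mu(B)$ for balls centered on $P$ of radius $\lesssim r$. The hypothesis~\eqref{eq:thick} is weaker than the one used there: it concerns the complement instead of the boundary, and it is local. That paper notes that its proof does not work under a local hypothesis, and that its measure is not known to be doubling. Under a global hypothesis, the content bound for the set $V_{z_0}(c)$ is due to~\cite{EGKS2}. What is new here is that this bound is realized by a single uniform subdomain, together with (ii) and (iii).

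The range of exponents in Theorem~\ref{thm:main} cannot be enlarged. Outside it, even the weakest conclusion fails under the stronger hypothesis of~\cite{EGKS1}.

\begin{theorem}\label{thm:sharp}
Let $1\le p<\infty$ and $s,t>0$, and suppose that $s<\max\{t,p\}$ or $s\le1$. Then there are a complete doubling geodesic space supporting a $p$-Poincar\'e inequality, a domain $\Om$ in it, and $c_0>0$, such that
\[
\Hc^{-t}_\rho(B(w,\rho)\cap\partial\Om)\ge c_0\,\frac{\mu(B(w,\rho))}{\rho^t}\qquad\text{for }w\in\partial\Om,\ 0<\rho<\diam\Om,
\]
while for every $c\ge1$ there is $z_0\in\Om$ with $\Hc^{-s}_{d_\Om(z_0)}(V_{z_0}(c))=0$.
\end{theorem}

In particular, \cite[Theorem~1.1]{EGKS1} does not extend to $p=1>t$. The bound on $c$ is optimal in $\R^n$ as well; see Example~\ref{ex:constant}.

Recall that a domain in $\R^n$ is \emph{chord-arc} if it is uniform, has exterior corkscrew balls, and has Ahlfors $(n-1)$-regular boundary. Our construction gives the endpoint case of the main theorem of~\cite{Az} in its original chord-arc form.

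\begin{cor}\label{cor:CAD}
Let $0<\alpha<n-1$, let $\Om\subsetneq\R^n$ be a domain, $z_0\in\Om$ and $r=d_\Om(z_0)$. Suppose that $\Hc^\alpha_\infty(B(w,\rho)\setminus\Om)\ge c_0\rho^\alpha$ for $w\in\partial\Om\cap B(z_0,2r)$ and $0<\rho<r$. Then there is a chord-arc domain $U$ with $B(z_0,r/2)\subset U\subset\Om\cap B(z_0,2r)$ such that $\partial U\cap\partial\Om$ is Ahlfors $\alpha$-regular and $\Hc^\alpha_\infty(\partial U\cap\partial\Om)\gtrsim r^\alpha$. All constants depend only on $n$, $\alpha$ and $c_0$.
\end{cor}

\subsection{Trace result}

Besov traces on uniform domains and on regular subsets of metric spaces were studied by Mal\'y~\cite{Mal} and by Saksman and Soto~\cite{SS}. On a general domain, such as a slit disk, a Sobolev function can have several limits at a boundary point. This is the reason for the Poincar\'e inequality on $\Om$ assumed in~\cite{EGKS1}. The subdomain $U$ selects a side in a coherent way, and makes that assumption unnecessary.

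\begin{theorem}\label{thm:trace}
In the setting of Theorem~\ref{thm:main}, let $s<q<\infty$. For each $u\in N^{1,q}(\Om)$ and $\nu$-almost every $\xi\in P$ there is a number $Tu(\xi)$ such that
\begin{equation}\label{eq:trace}
\lim_{\rho\to0^+}\fint_{B(\xi,\rho)\cap U}|u-Tu(\xi)|\,d\mu=0.
\end{equation}
For every upper gradient $g$ of $u$,
\[
\|Tu\|^q_{B^{1-s/q}_{q,q}(P,\nu)}\lesssim\int_Ug^q\,d\mu,\qquad
\|Tu\|^q_{L^q(\nu)}\lesssim r^{-s}\int_U|u|^q\,d\mu+r^{q-s}\int_Ug^q\,d\mu,
\]
with constants depending only on $p,q,s,c_0$ and the doubling and Poincar\'e constants of $X$. Moreover, there is a bounded linear operator $\mathcal E:B^{1-s/q}_{q,q}(P,\nu)\to N^{1,q}(X)$ with $T(\mathcal Ef|_\Om)=f$. Thus
\[
T(N^{1,q}(\Om))=B^{1-s/q}_{q,q}(P,\nu).
\]
\end{theorem}

In~\cite{EGKS1} the trace is defined by~\eqref{eq:trace} with $\Om$ in place of $U$. At points of $P$ where that trace exists, it agrees with $Tu$.

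\subsection{Structure of the paper}

Section~\ref{Sec:2} collects definitions and tools. In Section~\ref{Sec:3} we construct $P$ and $\nu$. As in~\cite{EGKS1,GK}, the Poincar\'e inequality shows that an obstacle which blocks curves produces a surplus of visible boundary. We spend this surplus on discarding all competing approaches near the obstacle, and this is what leads to uniformity. Theorem~\ref{thm:main} and Corollary~\ref{cor:CAD} are proved in Section~\ref{Sec:4}, and Theorem~\ref{thm:trace} in Section~\ref{Sec:5}. Section~\ref{Sec:6} contains the examples and the proof of Theorem~\ref{thm:sharp}.

\section{Preliminaries}\label{Sec:2}

Balls are open and have positive and finite measure. A measure is \emph{doubling} if the measure of $B(x,2\rho)$ is at most a fixed multiple of that of $B(x,\rho)$. A set is \emph{$\rho$-separated} if its points have mutual distances at least $\rho$. We write $\gamma_{x,z}$ for the part of a curve $\gamma$ between $x$ and $z$, and $M$ for the uncentered Hardy--Littlewood maximal operator.

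\begin{definition}
A curve $\gamma$ from $x\in\overline\Om$ to $z_0$ is a \emph{$c$-John curve} in $\Om$ if $\ell(\gamma_{x,z})\le c\,d_\Om(z)$ for all $z$ on $\gamma$. A domain $U$ is \emph{$c$-John with center $z_0$} if each of its points is joined to $z_0$ by a $c$-John curve in $U$. It is \emph{$c$-uniform} if any $x,y\in U$ are joined by a curve $\gamma$ with
\[
\ell(\gamma)\le c\,d(x,y),\qquad \min\{\ell(\gamma_{x,z}),\ell(\gamma_{z,y})\}\le c\,d_U(z)\quad\text{for all $z$ on $\gamma$}.
\]
\end{definition}

\begin{definition}
The content $\Hc^{-t}_\rho(A)$ is the infimum of $\sum_i\mu(B(x_i,\rho_i))/\rho_i^t$ over all countable covers of $A$ by balls $B(x_i,\rho_i)$ with $\rho_i\le\rho$.
\end{definition}

For $s\ge t$ and Borel sets $A$ we have $\rho^s\Hc^{-s}_\rho(A)\ge\rho^t\Hc^{-t}_\rho(A)\ge\mu(A)$. Hence~\eqref{eq:thick} also holds with $s$ in place of $t$. Since a ball covers itself, $c_0\le1$.

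\begin{definition}
The space $X$ supports a \emph{$p$-Poincar\'e inequality} if there is $C\ge1$ such that
\[
\fint_{B(x,\rho)}|u-u_{B(x,\rho)}|\,d\mu\le C\rho\Big(\fint_{B(x,C\rho)}(\Lip u)^p\,d\mu\Big)^{1/p}
\]
for all balls and all Lipschitz functions $u$. Here $\Lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$.
\end{definition}

\begin{definition}
A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every non-constant rectifiable curve $\gamma$ with end points $x,y$. The Banach space $N^{1,q}$ consists of the functions in $L^q$ that have an upper gradient in $L^q$; see~\cite{HKST}. The Besov class $B^\theta_{q,q}(P,\nu)$ consists of those $f\in L^q(\nu)$ for which
\[
\|f\|^q_{B^\theta_{q,q}(P,\nu)}:=\iint_{\xi\ne\zeta}\frac{|f(\xi)-f(\zeta)|^q}{d(\xi,\zeta)^{\theta q}\,\nu(B(\xi,d(\xi,\zeta)))}\,d\nu(\zeta)\,d\nu(\xi)
\]
is finite. It is normed by the sum of this seminorm and the $L^q$-norm.
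\end{definition}

\noindent{\bf Standing assumptions.} \emph{Until the end of Section~\ref{Sec:5} we assume the hypotheses of Theorem~\ref{thm:main}. We fix $p_0\in[1,s)$ such that $X$ supports a $p_0$-Poincar\'e inequality. If $s>p$ we take $p_0=p$. If $s=p>1$, such a $p_0$ is provided, quantitatively, by the theorem of Keith and Zhong~\cite{KZ}. The \emph{data} are $p$, $s$ and the doubling and Poincar\'e constants. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on the data.}

\medskip
The space $X$ is proper. By doubling, $h(x,\rho)\approx h(x',\rho')$ when $d(x,x')\lesssim\rho\approx\rho'$, and the same holds for $h_*$. We use two further known results. First, there is $C_P\ge1$, depending only on the data, such that for all Lipschitz functions $\varphi$ and all $x,y\in X$,
\begin{equation}\label{eq:pointwise}
|\varphi(x)-\varphi(y)|\le C_P\,d(x,y)\Big(M\big((\Lip\varphi)^{p_0}\big)(x)^{1/p_0}+M\big((\Lip\varphi)^{p_0}\big)(y)^{1/p_0}\Big).
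\end{equation}
This is \cite[Theorem~3.2]{HaK}, whose proof applies at all Lebesgue points. The second is due to Bj\"orn and Shanmugalingam~\cite[Section~4]{BS}; see~\cite{Ke} for the passage from Lipschitz functions to upper gradients.

\begin{prop}\label{prop:BS}
Let $U\subset X$ be a bounded $c$-uniform domain. There is $\kappa=\kappa(c)>0$ such that $B(\xi,\rho)\cap U$ contains a ball of radius $2\kappa\rho$ whenever $\xi\in\overline U$ and $0<\rho\le\diam U$. Moreover, $(U,d,\mu|_U)$ is doubling and supports a $p_0$-Poincar\'e inequality for functions and their upper gradients, with constants depending only on $c$ and the data.
\end{prop}

We next recall a form of Christ's cubes~\cite{Ch}. Let $F\subset X$ be closed, and let $r_k=\eta^kr_0$ with $\eta\le1/100$. Choose maximal $r_k$-separated sets $N_k\subset F$ with $N_0\subset N_1\subset\cdots$. A \emph{vertex of level $k$} is a pair $v=(x_v,k)$ with $x_v\in N_k$, and we write $r_v=r_k$ and $h(v)=h(x_v,r_v)$. Each vertex of level $k+1$ is made the \emph{child} of one nearest vertex of level $k$. Let $Q_v$ be the closure of the set of points $x_u$, where $u$ ranges over the descendants of $v$, and put
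\[
a(v):=\Hc^{-s}_{r_v/8}(Q_v).
\]
We call this structure a \emph{tree on $F$}.

\begin{lemma}\label{lem:tree}
We have $F\cap B(x_v,r_v/4)\subset Q_v\subset B(x_v,2r_v)$. Moreover $a(v)\lesssim h(v)$, and $a(v)\le\sum_ua(u)$, where $u$ ranges over the children of $v$.
\end{lemma}

\begin{proof}
Let $v$ have level $k$. Its children are within distance $r_k$ of $x_v$. Summing over the generations gives the second inclusion, and hence $a(v)\lesssim h(v)$. Let $w\in F\cap B(x_v,r_k/4)$ and $j>k$, and choose a vertex of level $j$ within $r_j$ of $w$. Its ancestor of level $k+1$ is within $2r_{k+1}$ of $w$. This ancestor is at distance less than $r_k/2$ from $x_v$, so it is a child of $v$. Letting $j\to\infty$ gives $w\in Q_v$. Finally, $Q_v$ is the union of the sets $Q_u$ over the children $u$, and the content is subadditive and increases when the scale decreases.
\end{proof}

\begin{lemma}\label{lem:transport}
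Let $\sigma_k$, $k\ge k_0$, be finitely supported measures. Suppose that $\sigma_{k+1}$ is obtained by splitting each atom of $\sigma_k$ into finitely many pieces and moving each piece a distance at most $Ar_k$. Then $\sigma_k$ converges weakly to a measure $\sigma$ of the same total mass, and for all $x$, $\rho$ and $k$,
\[
\sigma(B(x,\rho))\le\sigma_k(B(x,\rho+2Ar_k)),\qquad \sigma_k(B(x,\rho))\le\sigma(B(x,\rho+2Ar_k)).
\]
\end{lemma}

\begin{proof}
Normalize the total mass to be $1$. The splitting proportions define a Markov chain $(Y_k)$ in which $Y_k$ has law $\sigma_k$. It converges to some $Y_\infty$ with $d(Y_k,Y_\infty)\le2Ar_k$. Let $\sigma$ be the law of $Y_\infty$.
\end{proof}

\section{Construction of $P$ and the measure $\nu$}\label{Sec:3}

Set $L:=100\,C_P$. The construction rests on the following alternative. Starting from a set of definite measure, either most of a ball can be reached without coming close to the boundary, or the places where the curves are stopped carry a large measure.

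\begin{lemma}\label{lem:alternative}
Given $0<\theta<1$ and $K\ge1$, there is $K_1\ge1$, depending only on $\theta$, $K$ and the data, with the following property. Let $\lambda,\eps\in(0,1]$ satisfy $\eps^{s-p_0}\le\lambda/K_1$. Let $B=B(x,10\rho)$ and $\delta=\eps\rho$, and call a curve a \emph{link} if it has length at most $L\rho$ and lies in $\{d_\Om\ge\delta\}$. If $D\subset B\cap\{d_\Om\ge\delta\}$ is a Borel set with $\mu(D)>\theta\mu(B)$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] There are a Borel set $G\subset B$ with $\mu(B\setminus G)\le\theta\mu(B)$ and a point $y_*\in D$ that is joined to each point of $G$ by a link.
\item[(b)] There are a finite $L^3\delta$-separated set $Y\subset\{d_\Om=\delta\}$, each point of which is joined to $D$ by a link, and a measure $\omega$ on $Y$ with $\omega(Y)\ge Kh(x,\rho)$ and
\begin{equation}\label{eq:constraints}
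\omega(\{y\})\le\lambda\,h(y,\delta),\qquad\omega(B(y,\tau))\le K_1h(y,\tau)\qquad\text{for }y\in Y,\ \delta\le\tau\le\rho.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of points of $\{d_\Om=\delta\}$ that are joined to $D$ by a link. Let $Y$ be a maximal $L^3\delta$-separated subset of $Z$; it is finite and possibly empty. Among the measures on $Y$ satisfying~\eqref{eq:constraints}, choose $\omega$ of largest total mass. We assume that $\omega(Y)<Kh(x,\rho)$ and prove (a).

Let $Y_1$ be the set of $y\in Y$ with $\omega(\{y\})=\lambda h(y,\delta)$. Every other point of $Y$ lies in a ball $B(y',\tau)$ with $y'\in Y$, $\delta\le\tau\le\rho$ and $\omega(B(y',\tau))\ge K_1h(y',\tau)/2$, since otherwise its mass could be increased. The $5B$-covering lemma gives finitely many disjoint balls $B(y_j,\tau_j)$ of this kind whose fivefold dilates cover $Y\setminus Y_1$. Then $Z$ is covered by the balls $B(y,L^3\delta)$, $y\in Y_1$, and $B(y_j,6L^3\tau_j)$. Denote these balls by $B_i$ and their radii by $\rho_i\le6L^3\rho$. We have
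\begin{align*}
\sum_i\frac{\mu(B_i)}{\rho_i^{p_0}}
&\lesssim\delta^{s-p_0}\sum_{y\in Y_1}h(y,\delta)+\rho^{s-p_0}\sum_jh(y_j,\tau_j)\\
&\le\Big(\frac{\eps^{s-p_0}}{\lambda}+\frac2{K_1}\Big)\rho^{s-p_0}\omega(Y)
\lesssim\frac K{K_1}\,\frac{\mu(B)}{\rho^{p_0}}.
\end{align*}
Let $B_i'$ be the closed ball concentric with $B_i$ of radius $2\rho_i$. Put $g:=\max_i\rho_i^{-1}\chi_{B_i'}$, with $g=0$ if $Z$ is empty, and
\[
G:=\{y\in B: M(g^{p_0})(y)\le(L\rho)^{-p_0}\}\setminus\bigcup_iB_i'.
\]
The preceding estimate and the weak type inequality for $M$ give $\mu(B\setminus G)\lesssim(K/K_1)\mu(B)$. We fix $K_1$ so large that $\mu(B\setminus G)\le\theta\mu(B)$. Then there is a point $y_*\in D\cap G$.

Let $\varphi(y)$ be the infimum of $\int_\gamma(g+(L\rho)^{-1})\,ds$ over rectifiable curves from $y_*$ to $y$. Since $X$ is geodesic and $g$ is bounded and upper semicontinuous, $\varphi$ is Lipschitz and $\Lip\varphi\le g+(L\rho)^{-1}$. For $y\in G$, inequality~\eqref{eq:pointwise} gives $\varphi(y)\le80C_P/L<1$. So some curve $\gamma$ from $y_*$ to $y$ has length less than $L\rho$ and satisfies $\int_\gamma g\,ds<1$. It starts outside every $B_i'$, so it meets no $B_i$, and therefore it avoids $Z$. If $\gamma$ met $\{d_\Om=\delta\}$, the first such point would belong to $Z$. Hence $d_\Om>\delta$ on $\gamma$, and $\gamma$ is a link.
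\end{proof}

We now fix the parameters. Choose $w_0\in\partial\Om$ with $d(z_0,w_0)=r$. Let $\eta=1/L$ and $r_0=r/L^3$, and take a tree on $X\setminus\Om$ with $w_0\in N_0$. Write $B_v:=B(x_v,10r_v)$. We claim that
\begin{equation}\label{eq:a-lower}
a(v)\gtrsim c_0\,h(v)\qquad\text{whenever }x_v\in B(w_0,r/2).
\end{equation}
Indeed, if the connected ball $B(x_v,r_v/8)$ contains a point $w\in\partial\Om$, then $Q_v\supset B(w,r_v/8)\setminus\Om$ and~\eqref{eq:thick} applies. Otherwise this ball is contained in $Q_v$, and we use $\Hc^{-s}_\rho(A)\ge\mu(A)/\rho^s$.

Choose $\theta\in(0,1/2)$ and $K\ge1$, depending only on the data, such that
\begin{align}
\mu(B(y,\eta\rho))&>2\theta\,\mu(B(x,10\rho))&&\text{whenever }d(x,y)\le10\rho,\label{eq:theta}\\
\sum_{u:\ r_u=r_v,\ d(x_u,x_v)<10Lr_v}a(u)&\le K\,h(v)&&\text{for every vertex }v.\label{eq:K}
\end{align}
Let $K_1$ be given by Lemma~\ref{lem:alternative}. By~\eqref{eq:a-lower} there is $\lambda\in(0,1]$ with $\lambda\approx c_0$ such that
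\begin{equation}\label{eq:lambda}
\lambda\,h(y,r_v)\le a(v)\qquad\text{whenever }x_v\in B(w_0,r/2)\text{ and }d(y,x_v)<2r_v.
\end{equation}
Let $m$ be the least positive integer for which $\eps:=\eta^m$ satisfies $\eps^{s-p_0}\le\lambda/K_1$. Then
\begin{equation}\label{eq:eps}
\eps^{-1}\lesssim c_0^{-1/(s-p_0)}.
\end{equation}

\begin{constr}\label{constr}
We build a second tree, whose elements are called \emph{nodes}. Each node $v$ sits at a vertex, from which it inherits its level and the notation $x_v,r_v,B_v,h(v),a(v)$. It carries a Borel set $D_v\subset B_v$ with $\mu(D_v)>\theta\mu(B_v)$ such that
\begin{equation}\label{eq:D}
\text{any two points of $D_v$ are joined in $\{d_\Om\ge\eps r_v\}$ by a curve of length at most $2L^2r_v$.}
\end{equation}
The first node $o$ sits at $(w_0,0)$. We let $y_o$ be the point at distance $r_0$ from $w_0$ on a geodesic from $z_0$ to $w_0$, and set $D_o=B(y_o,r_0/2)$.

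Suppose that all nodes of level less than $k$ have been given their successors. Call a node $v$ of level $k$ \emph{blocked} if (a) of Lemma~\ref{lem:alternative} fails for $x=x_v$, $\rho=r_k$ and $D=D_v$. Choose a maximal family of blocked nodes of level $k$ at mutual distances at least $10Lr_k$, and call its members \emph{leaders}. Any other node of level $k$ at distance less than $10Lr_k$ from one of these leaders is \emph{terminal}. The remaining nodes of level $k$ are \emph{free}; by maximality they are not blocked.
\begin{enumerate}
\item A terminal node has no successors.
\item For a free node $v$, let $G_v$ be the set given by (a). At each child of its vertex we place a successor $u$, with $D_u:=G_v\cap B_u$. Since $B_u\subset B_v$, \eqref{eq:theta} gives $\mu(D_u)>\mu(B_u)/2$. Two links through $y_*$ give~\eqref{eq:D}.
\item For a leader $v$, let $Y_v$ and $\omega_v$ be given by (b), where $\delta=r_{k+m}$. For each $y\in Y_v$ we place a successor $u$ at a vertex of level $k+m$ with $d(x_u,y)<2\delta$, and set $D_u:=B(y,\delta/2)$. The requirements on $D_u$ follow from~\eqref{eq:theta} and $d_\Om(y)=\delta$, just as for $D_o$.
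\end{enumerate}
A \emph{chain} is a sequence of nodes, each a successor of the previous one. We say that $u$ \emph{follows} $v$ if there is a chain from $v$ to $u$, allowing $u=v$. A step from $v$ to a successor has length at most $r_v$ if $v$ is free, and at most $(L+11)r_v$ if $v$ is a leader. Hence, if $u$ follows $v$, then
\begin{equation}\label{eq:drift}
d(x_u,x_v)\le2Lr_v,\qquad\text{and}\qquad d(x_u,x_v)\le3r_v\ \text{ if $v$ is free}.
\end{equation}
In particular~\eqref{eq:a-lower} and~\eqref{eq:lambda} apply to all nodes.

Let $P_\infty$ be the set of limits of convergent sequences $(x_{u_j})$, where the $u_j$ are nodes whose levels tend to infinity. It is a compact subset of $\partial\Om$, lying within $2Lr_0$ of $w_0$. Given such a sequence, there is an infinite chain from $o$ each member of which is followed by infinitely many $u_j$, because each node has finitely many successors. By~\eqref{eq:drift}, every point of $P_\infty$ is therefore the limit of an infinite chain from $o$.
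\end{constr}

The terminal nodes serve to isolate the leaders.

\begin{lemma}\label{lem:isolation}
Let $v$ be a leader of level $k$. Let $u$ be a node that does not follow $v$, and that either has level greater than $k$ or is a non-terminal node of level $k$. Then $d(x_u,x_v)\ge8Lr_k$. Moreover, distinct nodes sit at distinct vertices.
\end{lemma}

\begin{proof}
We use induction on $k$. If $u$ follows a node $u'$ of level $k$, then $u'$ is non-terminal and different from $v$. So $d(x_{u'},x_v)\ge10Lr_k$, and~\eqref{eq:drift} gives the claim. Otherwise $u$ follows a leader $v'$ of a level $j$ with $j<k<j+m$. No node of level $k$ follows $v'$, so $d(x_v,x_{v'})\ge8Lr_j$ by induction. Thus $d(x_u,x_v)\ge6Lr_j\ge8Lr_k$.

Suppose that nodes $u\ne u'$ sit at the same vertex, of the least possible level. Their predecessors cannot both be free, as they would then coincide by minimality, forcing $u=u'$. So one of the two, say $u$, is a successor of a leader $v$. By the first part $u'$ follows $v$, and so it is also a successor of $v$. This contradicts the separation of $Y_v$.
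\end{proof}

We next show that no content was lost by stopping at the terminal nodes.

\begin{prop}\label{prop:content}
We have $\Hc^{-s}_r(P_\infty)\gtrsim c_0\,h(z_0,r)$. Moreover, there is $c'>0$, depending only on $c_0$ and the data, such that
\[
\Hc^{-s}_\rho(P_\infty\cap B(\xi,\rho))\ge c'\,h(\xi,\rho)\qquad\text{for }\xi\in P_\infty,\ 0<\rho\le r.
\]
\end{prop}

\begin{proof}
Fix a node $v$ of level $k$, and let $\sigma_k$ be the mass $a(v)$ placed at $v$. We define measures $\sigma_j$, $j\ge k$, carried by nodes of level at least $j$, in such a way that each node $u$ has mass at most $a(u)$.

To pass from $\sigma_j$ to $\sigma_{j+1}$, we leave the nodes of level greater than $j$ alone. A free node of level $j$ divides its mass among its successors $u$ in proportion to $a(u)$; Lemma~\ref{lem:tree} shows that the bound is preserved. A terminal node of level $j$ hands its mass to one leader of level $j$ at distance less than $10Lr_j$. By~\eqref{eq:K} and Lemma~\ref{lem:isolation}, a leader $w$ of level $j$ then holds at most $Kh(w)\le\omega_w(Y_w)$. It divides this mass among its successors in proportion to $\omega_w$. The successor $u$ associated with $y\in Y_w$ receives at most $\omega_w(\{y\})$, which is at most $a(u)$ by~\eqref{eq:constraints} and~\eqref{eq:lambda}.

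No mass moves by more than $12Lr_j$. Lemma~\ref{lem:transport} gives a limit $\sigma$ of total mass $a(v)$, carried by $P_\infty\cap B(x_v,25Lr_k)$. We claim that
\begin{equation}\label{eq:sigma}
\sigma(B(x,\tau))\lesssim h(x,\tau)\qquad\text{for }x\in X,\ 0<\tau\le r_k.
\end{equation}
If $r_{j+1}<\tau\le r_j$, then $\sigma(B(x,\tau))\le\sigma_j(B')$, where $B'=B(x,25Lr_j)$. Boundedly many nodes of level $j$ lie in $B'$, and each has mass $\lesssim h(x,r_j)$. The remaining mass of $\sigma_j$ sits at successors of leaders whose levels lie strictly between $j-m$ and $j$. If $w\ne w'$ are two such leaders and $r_w\ge r_{w'}$, then the successors of $w'$ do not follow $w$. By Lemma~\ref{lem:isolation}, they are at distance at least $6Lr_w>50Lr_j$ from the successors of $w$. So at most one leader $w$ contributes to $\sigma_j(B')$, and it contributes at most $\omega_w(B(x,26Lr_j))$. This is $\lesssim h(x,r_j)$ by~\eqref{eq:constraints} and a covering argument, which proves~\eqref{eq:sigma}.

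Take $v=o$. As $r_0\approx r$, the bound~\eqref{eq:sigma} extends to $\tau\le r$. Summing it over a cover of $P_\infty$ and using~\eqref{eq:a-lower} gives the first assertion.

For the second, let $v$ be the first node with $30Lr_v\le\rho$ on a chain from $o$ converging to $\xi$. Then $r_v\gtrsim\eps\rho$, and $\sigma$ is carried by $P_\infty\cap B(\xi,\rho)$. With constants depending also on $c_0$, the mass of $\sigma$ is comparable to $h(\xi,\rho)$ and~\eqref{eq:sigma} extends to $\tau\le\rho$. We conclude as before.
\end{proof}

It remains to find a regular subset of $P_\infty$. Regular subsets of smaller dimension are a familiar tool, see for example~\cite{MS}, but here we cannot afford any loss of dimension. The proof below trims a tree, as does Mendel~\cite{Me}, and transfers mass between neighbors, in the spirit of Vol'berg and Konyagin~\cite{VK}.

\begin{prop}\label{prop:measure}
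There is a doubling measure $\nu$, with compact support $P\subset P_\infty$, that satisfies (ii), (iii) and (iv) of Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
In this proof only, we use a tree on $P_\infty$ with $r_k=100^{-k}r$. Since $\diam P_\infty<r$, it has a single vertex $v_0$ of level $0$. Lemma~\ref{lem:tree} and Proposition~\ref{prop:content} give $c'h(v)\lesssim a(v)\lesssim h(v)$ for all $v$, and $a(v_0)\gtrsim c_0h(z_0,r)$.

Let $\nu_0$ be the mass $a(v_0)$ placed at $v_0$. We construct measures $\nu_k$ on the vertices of level $k$ such that each vertex $v$ of positive mass satisfies
\begin{equation}\label{eq:masses}
\tfrac12\min\{a(u):u=v\text{ or $u$ is an ancestor of }v\}\le\nu_k(\{x_v\})\le a(v).
\end{equation}

Given $\nu_k$, call a vertex $v$ of positive mass \emph{light} if $\nu_k(B(x_v,500r_k))\le a(v)$. Select a maximal $500r_k$-separated family of light vertices. Each unselected vertex at distance less than $500r_k$ from a selected one gives all its mass to one such vertex. The resulting measure $\nu_k'$ still satisfies~\eqref{eq:masses}. If $\nu_k'$ charges two vertices at distance less than $500r_k$, then neither was selected, and so neither is light.

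Now let $v$ have mass $b=\nu_k'(\{x_v\})>0$. By Lemma~\ref{lem:tree}, there is a family of children $u$ of $v$ with $\sum a(u)\ge b$ that is minimal under inclusion. We divide $b$ among its members in proportion to $a(u)$, and this defines $\nu_{k+1}$. No member receives more than $a(u)$. If there is only one member, it receives all of $b$. Otherwise minimality gives $a(u)<b$ for each member and hence $\sum a(u)<2b$, so each member receives at least $a(u)/2$. Thus~\eqref{eq:masses} persists.

Let $\nu$ be the limit given by Lemma~\ref{lem:transport} with $A=501$, and let $P$ be its support. For each $k$, the set $P$ is contained in the union of the sets $Q_v$ over the vertices charged by $\nu_k'$, since this compact set carries $\nu_j$ for all $j>k$.

By Lemma~\ref{lem:transport} and the upper bound in~\eqref{eq:masses}, we have $\nu(B(x,\rho))\lesssim h(x,\rho)$ for all $x\in X$ and $\rho\le r$. As $\nu(P)=a(v_0)$, this gives (iv). It also gives the upper bound in (ii), because $\nu(B(\xi,\rho))$ increases with $\rho$. If $\xi\in P\cap Q_v$ and $v$ is charged by $\nu_k'$, then the lower bound in~\eqref{eq:masses} gives
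\[
\nu(B(\xi,2000r_k))\ge\nu_k(\{x_v\})\gtrsim c'\,h_*(\xi,r_k).
\]
This completes the proof of (ii). Since $\diam P<r$, it follows from (ii) that $\nu$ is doubling on $P$.

Finally, let $\xi\ne\zeta$ be points of $P$, and choose $k$ with $4r_k\le d(\xi,\zeta)<400r_k$. Then $\xi\in Q_u$ and $\zeta\in Q_v$ for distinct vertices $u,v$ charged by $\nu_k'$, and $d(x_u,x_v)<404r_k$. So $u$ is not light, and
\[
\nu(B(\xi,2000r_k))\ge\nu_k(B(x_u,500r_k))>a(u)\gtrsim c'\,h(\xi,r_k).
\]
The doubling property of $\nu$ now gives (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{Sec:4}

It remains to construct $U$. We first join the points of $P$ by a system of curves, and then thicken it. We return to the notation of Construction~\ref{constr}.

Let $\mathcal T$ be the set of nodes that lie on an infinite chain from $o$ converging to a point of $P$. None of them is terminal. For $v\in\mathcal T\setminus\{o\}$ choose $y_v\in D_v$. To each $u\in\mathcal T$ we attach the following curves.
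\begin{enumerate}
\item For each successor $v\in\mathcal T$ of $u$, a curve from $y_v$ to $y_u$. It reaches $D_u$ along a link, after first going to the center of $D_v$ if $u$ is a leader, and it continues by~\eqref{eq:D}.
\item If $u$ is free, then for each free $v\in\mathcal T$ of the same level with $d(x_u,x_v)\le9r_u$, a \emph{bridge} from $y_v$ to $y_u$. Here $B_u\cap B_v\supset B(x_u,\eta r_u)$, so $G_u\cap G_v\ne\emptyset$ by~\eqref{eq:theta}. The bridge consists of two links to a point of $G_u\cap G_v$ and two curves given by~\eqref{eq:D}.
\end{enumerate}
Every curve attached to $u$ has length at most $5L^2r_u$ and lies in
\begin{equation}\label{eq:location}
B(x_u,6L^2r_u)\cap\{d_\Om\ge\eps r_u/2\}.
\end{equation}
Let $S^*$ be the union of $B(z_0,r/2)$ and a geodesic from $z_0$ to $y_o$. We regard $S^*$ as attached to $o$. On it $d_\Om\ge r_0$, and its points are joined to $y_o$ within $S^*$ by curves of length at most $2r\approx r_0$. Let $S$ be the union of $S^*$ and all the attached curves. By~\eqref{eq:drift} and~\eqref{eq:location},
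\begin{equation}\label{eq:distP}
d_\Om(x)\le\dist(x,P)\lesssim d_\Om(x)/\eps\qquad\text{for }x\in S.
\end{equation}
Every point of $P$ is a limit of points $y_v$. Hence $\overline S\cap\partial\Om=P$.

\begin{lemma}\label{lem:skeleton}
There is $\Lambda\approx1/\eps$ such that each $x\in S$ is joined to $z_0$, within $S$, by a $\Lambda$-John curve in $\Om$, and any $x,y\in S$ are joined by a curve $\gamma$ in $S$ with
\[
\ell(\gamma)\le\Lambda\big(d(x,y)+d_\Om(x)+d_\Om(y)\big),\qquad
\min\{\ell(\gamma_{x,z}),\ell(\gamma_{z,y})\}\le\Lambda\,d_\Om(z)\quad\text{for $z$ on $\gamma$}.
\]
\end{lemma}

\begin{proof}
Let $x$ lie in a piece attached to $u$, and let $u$ follow $w$. The \emph{ascent} from $x$ to $y_w$ goes first to $y_u$, and then backwards along the chain from $w$ to $u$, using curves of the first kind. Its length is $\lesssim r_w$. If $z$ lies on a part of it attached to $u'$, then the length from $x$ to $z$ is $\lesssim r_{u'}\lesssim d_\Om(z)/\eps$. Ascending to $y_o$ and continuing to $z_0$ proves the first assertion.

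Let $y$ lie in a piece attached to $v$. Put $\Delta=d(x,y)+d_\Om(x)+d_\Om(y)$ and $R=\max\{d(x,y),r_u,r_v\}$, so that $R\lesssim\Delta/\eps$. Let $w$ be the last node followed by both $u$ and $v$. If $r_w\lesssim\Delta/\eps$, the two ascents to $y_w$ form the required curve. This settles the case $r_w\le13L^3R$. So assume that $r_w>13L^3R$. Then $u$ and $v$ follow distinct successors of $w$, and $d(x_u,x_v)\le13L^2R$ by~\eqref{eq:location}.

Suppose that $w$ is a leader. The separation of $Y_w$, together with~\eqref{eq:drift} and~\eqref{eq:location}, gives
\[
d(x,y)\ge(L^3-4-4L-12L^2)\,\eps r_w\ge\eps r_w.
\]
So the two ascents to $y_w$ again suffice.

Suppose that $w$ is free. Choose $k$ with $13L^2R\le r_k<13L^3R$, so that $r_u,r_v<r_k<r_w$ and $d(x_u,x_v)\le r_k$. The chain from $w$ to $u$ contains no leader of level at most $k$. Indeed, $v$ would not follow such a leader, and Lemma~\ref{lem:isolation} and~\eqref{eq:drift} would give $d(x_u,x_v)\ge6Lr_k$. Hence this chain contains a free node $u'$ of level $k$. Likewise $v$ follows a free node $v'$ of level $k$. By~\eqref{eq:drift} we have $d(x_{u'},x_{v'})\le7r_k$, so $y_{u'}$ and $y_{v'}$ are joined by a bridge. The bridge and the two ascents to its end points have total length $\lesssim r_k\lesssim\Delta/\eps$, and $d_\Om\gtrsim\eps r_k$ on the bridge. They form the required curve.
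\end{proof}

Balls in $X$ need not be uniform domains, so some care is needed in thickening $S$. We adapt Rajala's construction of uniform domains~\cite{Ra}, letting its initial scale vary with $d_\Om$.

\begin{lemma}\label{lem:thicken}
There is a domain $U$ with $S\subset U\subset\bigcup_{x\in S}B(x,d_\Om(x)/10)$ that is $c$-uniform and $c$-John with center $z_0$, where $c\lesssim\Lambda$.
\end{lemma}

\begin{proof}
Let $N$ bound the number of points of a $\rho$-separated set in a ball of radius $5\rho$. Put $\beta=1/(4N)$ and $\ell_j=(\beta/24)^j$ for $j\in\Z$. For each $j$, enumerate a maximal $\ell_j$-separated subset of $X$. Choose radii $\rho_x\in[\ell_j,2\ell_j]$ for its points one at a time, so that
\[
|d(x,x')-\rho_x-\rho_{x'}|\ge\beta\ell_j\qquad\text{for all earlier }x'.
\]
This is possible because the excluded radii have total length at most $2N\beta\ell_j=\ell_j/2$. The resulting family $\mathcal B_j$ of balls covers $X$. As $X$ is geodesic, two of its members intersect as soon as their distance is less than $\beta\ell_j$.

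Let $S_j=\{x\in S:d_\Om(x)\ge100\ell_j\}$. Fix $j_0$ with $S_{j_0}=\emptyset$, and set $U_{j_0}=\emptyset$. For $j>j_0$, let $U_j$ be the union of the balls of $\mathcal B_j$ that meet the open $\ell_j$-neighborhood of $U_{j-1}\cup S_j$. It contains that neighborhood. With $U=\bigcup_jU_j$, we therefore have
\begin{equation}\label{eq:dU}
d_U\ge\ell_{j+1}\ \text{ on }U_j,\qquad d_U\gtrsim d_\Om\ \text{ on }S.
\end{equation}

Each point of $U_j$ is joined to $U_{j-1}\cup S_j$ by a curve in $U_j$ of length at most $5\ell_j$. Starting from $x\in U$, we repeat this step with decreasing $j$ until we arrive, at some stage $j$, at a point $\hat x\in S_j$. We obtain a curve $\gamma^x$ of length at most $6\ell_j<d_\Om(\hat x)/10$, which proves the stated inclusion. By~\eqref{eq:dU}, the length of $\gamma^x$ from $x$ to any of its points $z$ is $\lesssim d_U(z)$. Moreover, if $100\ell_i\le d_\Om(\hat x)$, then $\hat x\in U_i$. So the stages with index greater than $i$ lead from $x$ to a point $x'\in U_i$, along a subcurve of length at most $6\ell_{i+1}$.

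Suppose that $\gamma^x$ is continued by a curve $\gamma$ in $S$, and that $\ell(\gamma_{\hat x,z})\le\Lambda d_\Om(z)$ at a point $z$. Then $d_\Om(\hat x)\le(1+\Lambda)d_\Om(z)$, and so
\begin{equation}\label{eq:concat}
\ell(\gamma^x)+\ell(\gamma_{\hat x,z})\lesssim\Lambda\,d_U(z).
\end{equation}
Together with Lemma~\ref{lem:skeleton}, this proves the John property.

Now let $x\ne y$ be points of $U$, and choose $i$ with $\beta\ell_{i+1}/2\le d(x,y)<\beta\ell_i/2$. Suppose first that $100\ell_i\le\min\{d_\Om(\hat x),d_\Om(\hat y)\}$. The points $x',y'\in U_i$ found above satisfy
\[
d(x',y')<\beta\ell_i/2+12\ell_{i+1}=\beta\ell_i.
\]
So they lie in two intersecting balls of $\mathcal B_i$ contained in $U_i$, and are joined in $U_i$ by a curve of length at most $8\ell_i$. Adding the subcurves from $x$ to $x'$ and from $y'$ to $y$, we obtain by~\eqref{eq:dU} a uniform curve with constant $\lesssim1$.

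In the remaining case, one of $d_\Om(\hat x)\approx d_\Om(x)$ and $d_\Om(\hat y)\approx d_\Om(y)$ is $\lesssim d(x,y)$. Then both are, and so is $d(\hat x,\hat y)$. We join $\gamma^x$ to $\gamma^y$ by the curve from $\hat x$ to $\hat y$ given by Lemma~\ref{lem:skeleton}. The result has length $\lesssim\Lambda d(x,y)$, and~\eqref{eq:concat} gives the second condition of uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu$ and $P$ from Proposition~\ref{prop:measure}, and $U$ from Lemma~\ref{lem:thicken}. The inclusions in that lemma give $B(z_0,r/2)\subset U\subset\Om$ and $\partial U\cap\partial\Om=\overline S\cap\partial\Om=P$. All attached curves lie within $(2L+6L^2)r_0<r/10$ of $w_0$, so $U\subset B(z_0,2r)$. The inclusion $P\subset V_{z_0}(c)$ follows from the Arzel\`a--Ascoli theorem, and the bound on $c$ follows from~\eqref{eq:eps}.
\end{proof}

In $\R^n$ we can instead thicken $S$ by Whitney cubes, as in~\cite{Az}.

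\begin{proof}[Proof of Corollary~\ref{cor:CAD}]
Take $p=1$ and $s=t=n-\alpha$, and let $P$ and $S$ be as above. In this proof constants may depend on $c_0$. By Proposition~\ref{prop:measure}, $P$ is Ahlfors $\alpha$-regular at all scales up to $r$ and has the stated content.

For small $\tau>0$, consider the maximal closed dyadic cubes $Q\subset\Om$ with $\diam Q\le\tau\dist(Q,\partial\Om)$. Let $\ell(Q)$ be the side length of $Q$, and let $Q^*$ be the open concentric cube of side length $\frac{33}{32}\ell(Q)$. If $\dist(Q_1^*,Q_2^*)<\ell(Q_1)/8$, then the side lengths differ by a factor of at most $2$, and hence $Q_1\cap Q_2\ne\emptyset$. Call $Q$ \emph{used} if it meets $S$, and let $U$ be the union of the $Q^*$ over the used cubes. Then $U$ satisfies the stated inclusions, $\partial U\cap\partial\Om=P$, and $\partial U\setminus P$ is covered by the sets $\partial Q^*$.

We first fix $\tau$. Let $\xi\in P$ and $\rho\le r$. A John curve to $\xi$ provides a ball $W\subset B(\xi,\rho)\setminus S^*$ of radius $\approx\rho$ on which $d_\Om\approx\rho$. By~\eqref{eq:location}, boundedly many attached curves meet $W$, and each has length $\lesssim\rho$. These constants do not depend on $\tau$. Thus only $O(1/\tau)$ of the roughly $\tau^{-n}$ cubes inside $W$ are used. We fix $\tau$ so small that one of them is unused. Its middle half misses $U$ and gives an exterior corkscrew ball in $B(\xi,\rho)$.

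Next let $x\in\partial U\cap\partial Q^*$ with $Q$ used. By~\eqref{eq:distP} and the previous paragraph, it suffices to find exterior corkscrew balls at $x$ at scales $\rho\le\ell(Q)/128$. The used cubes $Q_i$ with $x\in\overline{Q_i^*}$ meet pairwise. Being axis-parallel boxes, they have a common point $z$. The points $x+b(x-z)$ with small $b>0$ then lie outside $\overline U$. Near $x$, the set $\overline U$ is a union of dyadic cubes of side length $\ell(Q)/128$. So $x$ lies in a dyadic cube of this size whose interior misses $U$, and this cube contains the required balls.

To check uniformity, let $x\in Q_1^*$ and $y\in Q_2^*$ with both cubes used. If $|x-y|<\ell(Q_1)/8$, then $Q_1^*\cup Q_2^*$ is star-shaped with respect to a ball of comparable size, and so it contains a uniform curve from $x$ to $y$. Otherwise $d_\Om(x)+d_\Om(y)\lesssim|x-y|$. We then join $x$ and $y$, through the centers of their cubes, to points of $S\cap Q_1$ and $S\cap Q_2$, and apply Lemma~\ref{lem:skeleton}. This gives a uniform curve, since $d_U\gtrsim d_\Om$ on used cubes.

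Finally, fix a ball of radius $\rho\lesssim r$. By~\eqref{eq:distP} and the regularity of $P$, it meets $Q^*$ for $\lesssim(2^j\rho)^\alpha$ used cubes of each side length $2^{-j}\le\rho$. It does so for boundedly many larger cubes. As $\alpha<n-1$, we have $\Hc^{n-1}(P)=0$, and the part of $\partial U$ in the ball has $\Hc^{n-1}$-measure
\[
\lesssim\rho^{n-1}+\sum_{2^{-j}\le\rho}(2^j\rho)^\alpha\,2^{-j(n-1)}\lesssim\rho^{n-1}.
\]
The matching lower bound follows by projecting along the line through the centers of an interior and an exterior corkscrew ball.
\end{proof}

\section{Traces of Newton-Sobolev functions}\label{Sec:5}

In this section we prove Theorem~\ref{thm:trace}, and constants may also depend on $c_0$ and $q$. The arguments follow the usual pattern for regular sets, see~\cite{Mal,SS}. We give the details because $\nu$ need not be comparable to $h$ at every scale; property (iii) is the substitute.

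Put $\rho_k=4^{-k}r$ for $k\ge0$, and write $\|f\|_B$ for the seminorm of $B^{1-s/q}_{q,q}(P,\nu)$. Recall that $\nu$ is doubling, $\diam P<r$ and $q>s$. Summing a geometric series under the integral sign gives, for each fixed $A\ge1$,
\begin{equation}\label{eq:Besov}
\|f\|_B^q\approx\sum_{k\ge0}\rho_k^{s-q}\int_P\fint_{B(\xi,A\rho_k)}|f(\xi)-f(\zeta)|^q\,d\nu(\zeta)\,d\nu(\xi).
\end{equation}
With $\kappa$ from Proposition~\ref{prop:BS}, the sets $A_k:=\{y\in U:\kappa\rho_k\le\dist(y,P)<\rho_k\}$ have bounded overlap. For each $\xi\in P$, the set $A_k\cap B(\xi,\rho_k)$ contains a ball $W_k(\xi)$ of radius $\kappa\rho_k$.

\begin{proof}[Proof of Theorem~\ref{thm:trace}: the trace operator]
We may assume that $g\in L^q(U)$. Let $\tilde g=M(\chi_Ug^{p_0})^{1/p_0}$. Since $q>p_0$, we have $\int_X\tilde g^q\,d\mu\lesssim\int_Ug^q\,d\mu$. For $\xi\in P$ put
\[
u_k(\xi)=\fint_{B(\xi,\rho_k)\cap U}u\,d\mu,\qquad
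\Gamma_k(\xi)=\rho_k\Big(\frac1{\mu(B(\xi,\rho_k))}\int_{A_k\cap B(\xi,\rho_k)}\tilde g^q\,d\mu\Big)^{1/q}.
\]
The Poincar\'e inequality of $U$, applied to a ball of radius $3\rho_k$ centered in $W_k(\xi)$, gives
\begin{equation}\label{eq:osc}
\fint_{B(\xi,2\rho_k)\cap U}|u-u_k(\xi)|\,d\mu\lesssim\rho_k\inf_{W_k(\xi)}\tilde g\lesssim\Gamma_k(\xi).
\end{equation}
By Fubini's theorem and the upper bound for $\nu$, we have $\|\Gamma_k\|_{L^q(\nu)}^q\lesssim\rho_k^{q-s}\int_{A_k}\tilde g^q\,d\mu$. Set $\Gamma_k^*=\sum_{j\ge k}\Gamma_j$. As $q>s$, Minkowski's inequality and Young's inequality for sequences yield
\begin{equation}\label{eq:Gamma}
\sum_{k\ge0}\rho_k^{s-q}\|\Gamma_k^*\|^q_{L^q(\nu)}\lesssim\sum_{k\ge0}\rho_k^{s-q}\|\Gamma_k\|^q_{L^q(\nu)}\lesssim\int_Ug^q\,d\mu.
\end{equation}
In particular $\Gamma_0^*$ is finite $\nu$-almost everywhere.

By~\eqref{eq:osc}, $|u_{k+1}-u_k|\lesssim\Gamma_k$. So $Tu:=\lim_ku_k$ exists $\nu$-almost everywhere, it satisfies $|Tu-u_k|\lesssim\Gamma_k^*$, and~\eqref{eq:trace} holds. If $d(\xi,\zeta)<\rho_k$, then~\eqref{eq:osc} also gives $|u_k(\xi)-u_k(\zeta)|\lesssim\Gamma_k(\xi)$, and therefore
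\[
|Tu(\xi)-Tu(\zeta)|\lesssim\Gamma_k^*(\xi)+\Gamma_k^*(\zeta).
\]
The energy estimate now follows from~\eqref{eq:Besov}, \eqref{eq:Gamma} and the doubling property of $\nu$. The $L^q$-estimate follows from~\eqref{eq:Gamma}, since $|Tu|\lesssim|u_0|+\Gamma_0^*$ and $\nu(P)\lesssim\mu(B(z_0,r))/r^s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}: the extension operator]
Let $P_k$ be a maximal $\rho_k$-separated subset of $P$; thus $P_0$ is a single point $x_0$. For $x\in P_k$ choose $C/\rho_k$-Lipschitz functions $\varphi_{k,x}:X\to[0,1]$ that vanish outside $B(x,3\rho_k)$ and satisfy $\sum_x\varphi_{k,x}=1$ on $P$. Given $f$ in the Besov class, let $f_{k,x}=\fint_{B(x,\rho_k)}f\,d\nu$, and define
\[
F_0=f_{0,x_0}\varphi_{0,x_0},\qquad
F_k=\sum_{x\in P_k}\sum_{x'\in P_{k-1}}(f_{k,x}-f_{k-1,x'})\,\varphi_{k,x}\,\varphi_{k-1,x'}\quad(k\ge1).
\]
On $P$ we have $F_0+\dots+F_n=\sum_{x\in P_n}f_{n,x}\varphi_{n,x}$, which tends to $f$ in $L^q(\nu)$ by~\eqref{eq:Besov}.

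Let $e_{k,x}$ be the maximum of $|f_{k,x}-f_{k-1,x'}|/\rho_k$ over $x'\in P_{k-1}\cap B(x,15\rho_k)$. Then
\begin{equation}\label{eq:Fk}
\frac{|F_k|}{\rho_k}+\Lip F_k\lesssim\sum_{x\in P_k}e_{k,x}\,\chi_{B(x,4\rho_k)}.
\end{equation}
If $P\cap B(x,19\rho_k)\subset B(x,\rho_k)$, then all the averages defining $e_{k,x}$ are taken over the same subset of $P$, and $e_{k,x}=0$. Otherwise some $\zeta\in P$ satisfies $\rho_k\le d(x,\zeta)<19\rho_k$, and Theorem~\ref{thm:main}(iii) gives $\mu(B(x,\rho_k))\lesssim\rho_k^s\,\nu(B(x,\rho_k))$. In both cases,
\[
e_{k,x}^q\,\mu(B(x,\rho_k))\lesssim\rho_k^{s-q}\int_{B(x,\rho_k)}\fint_{B(\xi,20\rho_k)}|f(\xi)-f(\zeta)|^q\,d\nu(\zeta)\,d\nu(\xi).
\]
By~\eqref{eq:Besov}, the sum of these terms over all $k\ge1$ and $x\in P_k$ is $\lesssim\|f\|_B^q$.

The balls $W_k(x)$, $k\ge1$, $x\in P_k$, have bounded overlap, and $\int_{B(x,4\rho_k)}|\psi|\,d\mu\lesssim\int_{W_k(x)}M\psi\,d\mu$ for every $\psi\in L^{q/(q-1)}(X)$. By duality, as in Bojarski's lemma~\cite{Bo}, we obtain for each $n\ge1$ that
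\[
\Big\|\sum_{k\ge n}\sum_{x\in P_k}e_{k,x}\,\chi_{B(x,4\rho_k)}\Big\|^q_{L^q(X)}\lesssim\sum_{k\ge n}\sum_{x\in P_k}e_{k,x}^q\,\mu(B(x,\rho_k)).
\]
Since $\Lip F_k$ is an upper gradient of $F_k$, it follows from~\eqref{eq:Fk} that $\mathcal Ef:=\sum_{k\ge0}F_k$ converges in $N^{1,q}(X)$. Estimating $F_0$ by means of Theorem~\ref{thm:main}(iv), we get
\[
r^{-q}\int_X|\mathcal Ef|^q\,d\mu+\inf_g\int_Xg^q\,d\mu\lesssim r^{s-q}\|f\|^q_{L^q(\nu)}+\|f\|_B^q,
\]
where $g$ ranges over the upper gradients of $\mathcal Ef$. The trace of a Lipschitz function is its restriction to $P$, and $T$ is bounded into $L^q(\nu)$. Applying $T$ to the partial sums gives $T(\mathcal Ef|_\Om)=f$.
\end{proof}

\section{Concluding remarks and examples}\label{Sec:6}

We conclude by showing that the restrictions in Theorem~\ref{thm:main} are necessary. The main case is $s=1$, for which we need the following space.

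\begin{example}\label{ex:tree}
Let $T$ be the metric tree that has one edge $e_\sigma$ for each finite binary word $\sigma$, with $e_{\sigma0}$ and $e_{\sigma1}$ hanging from the lower end of $e_\sigma$. A branch point is regarded as part of the edge above it. The lengths of the edges are
\[
\ell_\emptyset=1,\qquad\ell_{\sigma0}=\frac{\ell_\sigma}{4+|\sigma|},\qquad\ell_{\sigma1}=\frac{\ell_\sigma}4.
\]
The completion of $T$ adds the set of ends $\Sigma=\{0,1\}^\N$. Gluing two copies of the completion along $\Sigma$ gives a compact geodesic space $X_0=T^+\cup\Sigma\cup T^-$ of diameter less than $3$, in which both copies are isometrically embedded. Let $\mu_0$ be $2^{-|\sigma|}$ times length measure on the edges $e_\sigma^\pm$, with $\mu_0(\Sigma)=0$. Equivalently, $\mu_0$ is the expected length measure on the two rays from the roots to a uniformly random end. We show that $\mu_0$ is doubling and supports a $1$-Poincar\'e inequality.

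For $x\in X_0$ and $0<\rho\le1$, let $\sigma$ be the longest word with $\ell_\sigma\ge\rho$ such that $x$ lies on or below $e_\sigma^+$ or $e_\sigma^-$. Put $k=k(x,\rho)=|\sigma|$. The point $x$ is within $4\rho/3$ of that edge, so $\mu_0(B(x,3\rho))\ge2^{-k}\rho$. The edge above it, if there is one, has length at least $4\rho$. So the ends whose rays meet $B(x,\rho)$ have probability at most $2^{1-k}$. Rays are geodesics, and hence $\mu_0(B(x,\rho))\le2^{3-k}\rho$. Since $k(x,\rho)\le k(x,\rho/4)\le k(x,\rho)+1$, we conclude that $\mu_0$ is doubling and
\begin{equation}\label{eq:mu0}
\mu_0(B(x,\rho))\approx2^{-k(x,\rho)}\rho.
\end{equation}

Let $B=B(x,3\rho)$, and let $u$ be Lipschitz with $g=\Lip u$. Choose corresponding points $z^\pm\in e_\sigma^\pm$, such that the one on the side of $x$ is within $4\rho/3$ of $x$. For $y\in B\cap T^+$, we estimate $|u(y)-u(z^+)|$ by integrating $g$ along the path in $T^+$, which lies in a fixed dilate $CB$. The points $y\in B$ whose paths run along a given edge $e_\tau^+$ have measure $\lesssim2^{-|\tau|}\rho$. This follows from~\eqref{eq:mu0} if $\tau$ is an initial segment of $\sigma$. Otherwise these points lie on or below $e_\tau^+$, and it follows from the description of $\mu_0$ by rays. The same argument applies to $T^-$, so by Fubini's theorem,
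\[
\int_{B\cap T^\pm}|u-u(z^\pm)|\,d\mu_0\lesssim\rho\int_{CB}g\,d\mu_0.
\]
If $B$ meets both copies, it contains an end. Let $\tau$ be the shortest initial segment of this end with $\ell_\tau<\rho$. Then $2^{|\tau|}\approx2^k$ by~\eqref{eq:mu0} and doubling. Join $z^+$ to $z^-$ through a uniformly random end extending $\tau$. This path lies in $CB$, and it runs along an edge $e_{\tau'}^\pm$ with probability $\lesssim2^{k-|\tau'|}$. Hence
\[
|u(z^+)-u(z^-)|\lesssim2^k\int_{CB}g\,d\mu_0\approx\rho\fint_{CB}g\,d\mu_0.
\]
The last two estimates give the $1$-Poincar\'e inequality.

Only countably many ends can be reached by John curves in $T^+$. Indeed, a curve in $T^+$ leading to an end passes through the lower end of $e_\sigma^+$ for all sufficiently long initial segments $\sigma$ of that end. At this point the distance to $\Sigma$ is at most $\frac43\ell_\sigma/(4+|\sigma|)$. If the next digit is $1$, the remaining length is at least $\ell_\sigma/4$. So the end point of a John curve has only finitely many digits equal to $1$.
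\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $s<t$, take $X=[0,1]^n$ with Lebesgue measure, where $n>\max\{1,t\}$. Let $\Om$ be the complement of an Ahlfors $(n-t)$-regular product of Cantor sets in the interior of $X$. Then $\partial\Om$ has the required thickness and zero $s$-codimensional content.

If $s\le1$, let $X_0$ be the space of Example~\ref{ex:tree}. If $1<s<p$, let $X_0=[-1,1]$ with $d\mu_0=|x|^\beta dx$, where $s-1<\beta<p-1$. This is an $A_p$-weight, so it is doubling and supports a $p$-Poincar\'e inequality. In this case we put $\Sigma=\{0\}$, and regard $T^\pm=\pm(0,1]$ as single edges with lower end $0$. In both cases,
\begin{equation}\label{eq:null}
\lim_{\rho\to0^+}\frac{\mu_0(B(\xi,\rho))}{\rho^s}=0\qquad\text{for every }\xi\in\Sigma.
\end{equation}
Let $X=X_0\times[-1,1]$, with the maximum metric and the product measure. It is compact, geodesic and doubling, and it supports a $p$-Poincar\'e inequality by Fubini's theorem.

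On each edge of $T^-$, of length $\ell$ say, mark for $j\ge1$ the closed interval of points whose distance from the lower end is between $4^{-j}\ell$ and $2\cdot4^{-j}\ell$. Put $t'=\min\{t,1\}$, and fix an Ahlfors $(2-t')$-regular product of Cantor sets in the unit square. For each marked interval $I$, place a scaled copy of this set in each square $I\times[2i|I|,(2i+1)|I|]$, $i=0,1,\dots$, that is contained in $I\times[0,1]$. Let $E$ be the closure of the union of these copies. The closure adds $\Sigma\times[0,1]$ and the segments $\{x\}\times[0,1]$ over the lower ends $x$ of the edges of $T^-$. Set $\Om=X\setminus E$. Every point of $\Om$ can be joined within $\Om$ to $X_0\times[-1,0)$, and $E$ is nowhere dense. So $\Om$ is a domain and $\partial\Om=E$.

Let $w=(x,y)\in E$ and $0<\rho<3$. Either $w$ lies in a copy of size at least $\rho/100$, or $B(w,\rho)$ contains a copy of size comparable to $\rho$. To find the latter, look near the lower end of the lowest edge of length at least $\rho/10$ that contains $x$ or lies above it. Within distance $|I|/2$ of a marked interval $I$, the space $X_0$ is an interval and $\mu_0$ is comparable to a constant multiple of length. It follows that $\partial\Om$ is thick in codimension $t'$, and hence in codimension $t$.

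Given $c\ge1$, let $z_0=(x,1/2)$ with $x\in T^+$ and $\dist(x,\Sigma)<1/(4c)$. On $T^+\times[0,1]$, the function $d_\Om$ is the distance of the first coordinate from $\Sigma$. A $c$-John curve to $z_0$ has length less than $1/4$. So, apart from its end point on $\partial\Om$, it lies in $T^+\times(0,1)$, and it projects to a John curve in $T^+$. Therefore $V_{z_0}(c)$ is contained in countably many segments $\{\xi\}\times[0,1]$ with $\xi\in\Sigma$. Cover such a segment by about $1/\rho$ balls of radius $\rho$. By~\eqref{eq:null}, its $s$-codimensional content is zero.
\end{proof}

In $\R^n$, Theorem~\ref{thm:main} gives $c\lesssim c_0^{-1/(s-1)}$. Our last example shows that this order is optimal.

\begin{example}\label{ex:constant}
Let $1<s=t<n$ and $\alpha=n-s$. For small $\eps>0$, let $a_1,\dots,a_N$ be a maximal $\eps$-separated subset of the unit sphere, so that $N\approx\eps^{1-n}$. Define $\lambda$ by $N\lambda^\alpha=1/2$. Then $(\lambda/\eps)^\alpha\approx\eps^{s-1}$ is small. Let $f_i(x)=a_i+\lambda x$, and let $E_0$ be the compact set satisfying
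\[
E_0=\overline B(0,1/2)\cup\bigcup_if_i(E_0).
\]
The closed set $E=\bigcup_{j\ge0}f_1^{-j}(E_0)$ consists of countably many disjoint closed balls and a set of zero $\Hc^\alpha$-measure. Fix $z_0$ with $|z_0|=3$, and let $\Om$ be the component of $\R^n\setminus E$ containing $z_0$.

We claim that~\eqref{eq:thick} holds with $c_0\approx\eps^{s-1}$, at all boundary points and all scales. By self-similarity we need only consider $w\in\overline B(0,1/2)$ with $\rho<10$, which is immediate, and $w\in f_i(E_0)$ with $10\lambda\le\rho<10$. In the latter case $B(w,\rho)$ contains $\gtrsim\max\{1,(\rho/\eps)^{n-1}\}\ge(\rho/\eps)^\alpha$ of the balls $\overline B(a_l,\lambda/2)$. Spreading mass $\lambda^\alpha$ uniformly over each of them gives a measure that is $\lesssim\tau^\alpha$ on every ball of radius $\tau$. Hence $\Hc^\alpha_\infty(E\cap B(w,\rho))\gtrsim(\lambda/\eps)^\alpha\rho^\alpha$, as claimed.

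Now let $c<1/(2\eps)$. A $c$-John curve to $z_0$ has length less than $2/\eps$. So it cannot reach the balls $f_1^{-j}(\overline B(0,1/2))$, $j\ge1$, which are at distance at least $1/(4\lambda)$ from $z_0$. To reach any other ball $\overline B(x,R/2)$ of $E$, it must cross the sphere $\partial B(x,R)$. There $d_\Om\le\eps R$ while the remaining length is at least $R/2$, which is impossible. Thus $\Hc^\alpha(V_{z_0}(c))=0$ unless $c\gtrsim c_0^{-1/(s-1)}$.
\end{example}

In the arXiv version of~\cite{EGKS2}, Theorem~1.2 is worded with the John constant chosen before the thickness constant. Example~\ref{ex:constant} shows that the former has to be allowed to depend on the latter.

\end{document}
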